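\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\HWI}{\mathsf{HWI}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\PI}{\mathsf{PI}}
\newcommand{\LH}{\mathsf{LH}}
\newcommand{\DFH}{\mathsf H_\infty}
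\newcommand{\TL}{\mathsf T}
\newcommand{\Fi}{\mathsf F}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lip}{lip}

\title[Compactness under Curvature Bounds]{Compactness of Extended Metric Measure Spaces with Synthetic Ricci Curvature Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every sequence of Polish extended metric measure spaces has a subsequence converging, in the sense of Gromov's pyramids, to a Polish extended metric measure space that inherits $\CD(K,\infty)$, $\RCD(K,\infty)$ and $\EVI(K,\infty)$, as well as the Harnack, Poincar\'e, log-Sobolev and Talagrand inequalities. This removes the monotonicity assumption from the stability theorem of Suzuki and Yokota for inverse limits. We also prove that $\RCD(K,\infty)$ implies $\EVI(K,\infty)$ on every Polish extended metric measure space, which they left open.
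\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Extended metric measure spaces}
A \emph{Polish extended metric measure space} \cite{AGSa}, or \emph{emm-space}, is a Polish space $X$ with a Borel probability measure $\mu_X$ and a complete, lower semicontinuous distance $d_X:X\times X\to[0,\infty]$ whose topology is at least as fine as that of $X$. It is an \emph{mm-space} if $d_X$ is finite and induces the topology, and $\mu_X$ has full support. We write $Y\prec X$ (resp.\ $Y\cong X$) if some measure-preserving Borel map $X\to Y$ is $1$-Lipschitz (resp.\ isometric) on a set of full measure. We are concerned with the conditions
\begin{equation}\label{e:list}
\begin{gathered}
\CD(K,\infty),\quad \RCD(K,\infty),\quad \EVI(K,\infty),\quad \LH(K),\quad \DFH(K),\\
\PI(C_P),\quad \LS(C_{LS},D_{LS}),\quad \TL(C_T),
\end{gathered}
\end{equation}
which are recalled in Sections~\ref{s:CD}--\ref{s:FI}. Suzuki--Yokota \cite[Theorem~1.2]{SY} showed that each of them passes from an inverse system $X_1\prec X_2\prec\cdots$ of mm-spaces to its inverse limit.

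\smallskip
\paragraph{\bf Compactness under a Ricci curvature lower bound}
Sequences that are not monotone, and have no bound on the dimension, are studied through Gromov's pyramids \cite{Gr,Sh}. The pyramid $\Pi(X)$ of an emm-space $X$ is the closure, for the box distance, of the set of mm-spaces $Y\prec X$. Pyramids form a compact space under weak convergence, and Gigli--Suzuki--Vincini \cite{GSV} proved that all of them are of the form $\Pi(X)$. They also raised the problem of how curvature bounds behave under this convergence \cite[Section~1.2]{GSV}. Our first result answers it for the conditions \eqref{e:list}.

\begin{thm}[Proposition~\ref{p:inv} and Theorems~\ref{t:cpt}, \ref{t:CD}, \ref{t:FI}]\label{t:main}
Let $\{X_n\}_{n=1}^\infty$ be any sequence of emm-spaces. There exist a subsequence $\{X_{n_j}\}$ and an emm-space $X$ with the following properties.
\begin{enumerate}
\item $\Pi(X_{n_j})$ converges weakly to $\Pi(X)$.
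\item Every condition in \eqref{e:list} that holds on all $X_n$ holds on $X$. The constants may depend on $n$, provided that they converge; $X$ then has the limit constants.
\end{enumerate}
For an inverse system of mm-spaces one can take the whole sequence and $X=\varprojlim X_n$.
\end{thm}

When the $X_n$ and the limit are mm-spaces, weak convergence of pyramids is convergence in concentration. In that case the stability of $\CD$ is due to Funano--Shioya \cite{FS} (see also \cite{KOS}), that of $\RCD$ to Ozawa--Yokota \cite{OY}, and that of the heat flow to Gigli--Vincini \cite{GV}, extending \cite{St,AGSb,GMS}. For general limits of pyramids, the $\Gamma$-$\limsup$ inequality for Cheeger energies and the stability of the Poincar\'e and log-Sobolev inequalities, in slightly different forms, are proved in \cite{GSV}. The main contribution of Theorem~\ref{t:main} is therefore the first line of \eqref{e:list}.

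\smallskip
\paragraph{\bf The evolution variational inequality}
On mm-spaces, $\RCD$ implies $\EVI$ by \cite{AGSb,AGMR}. The proof relies on Kantorovich potentials, whose existence is not guaranteed for an extended distance. Inequalities of $\EVI$ type on extended spaces have been obtained for a dynamic transport distance \cite{AES}, on configuration spaces \cite{Su}, and on inverse limits of $\RCD$ mm-spaces \cite{SY}. The general implication is stated as open in \cite[Remark~5.9]{SY}. Our second result settles it.

\begin{thm}[Theorem~\ref{t:EVI}]\label{t:main2}
Every emm-space satisfying $\RCD(K,\infty)$ satisfies $\EVI(K,\infty)$. Conversely, $\EVI(K,\infty)$ implies $\RCD(K,\infty)$ if any two measures of finite entropy at finite Wasserstein distance are joined by a geodesic of measures of finite entropy.
\end{thm}

The extra assumption in the converse cannot be dropped (Remark~\ref{r:arc}).

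\smallskip
\paragraph{\bf Application}
The pyramids of $\RCD(K,\infty)$ emm-spaces form a compact set. In particular, every limit of closed Riemannian manifolds with $\mathrm{Ric}\ge K$, of arbitrary dimensions and diameters, is realised by an emm-space satisfying $\RCD(K,\infty)$ and $\EVI(K,\infty)$; see Corollary~\ref{c:app}.

\smallskip
\paragraph{\bf The choice of the limit space}
A pyramid does not determine an emm-space. The Poincar\'e and log-Sobolev inequalities pass to every representative of the limit pyramid \cite{GSV}, but this is false for curvature bounds, even along a constant sequence (Proposition~\ref{p:ex}). The space $X$ in Theorem~\ref{t:main} must therefore be constructed with care. We describe the $X_n$ by countably many $1$-Lipschitz coordinates and keep adding coordinates until they detect the transport cost between any two densities expressible in them. This is possible because a truncated transport cost is detected, up to a given error, by a number of $1$-Lipschitz functions that does not depend on the space (Lemma~\ref{l:red}).

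\smallskip
\paragraph{\bf Organisation}
Section~\ref{s:TL} constructs the limit space, and Section~\ref{s:CD} treats the $\CD$ condition. Section~\ref{s:Ch} proves the convergence of Cheeger energies and heat flows, from which the rest of Theorem~\ref{t:main} is deduced in Section~\ref{s:FI}. Theorem~\ref{t:main2} is proved in Section~\ref{s:EVI}. Section~\ref{s:Ex} contains the applications and counterexamples.

\section{Transport limits of extended metric measure spaces}\label{s:TL}
In this section we realise all emm-spaces on one compact space, introduce a convergence there, and prove a compactness theorem for it.

\subsection{A compact model}
Let $U:=\prod_{i\ge1}[-i,i]$ with the product topology, and put
\[
d(x,y):=\sup_i|x_i-y_i|,\qquad d_k(x,y):=\max_{i\le k}|x_i-y_i|.
\]
The set $\cP(U)$ of Borel probability measures is weakly compact, and $U_m:=(U,d,m)$ is an emm-space for every $m\in\cP(U)$. A \emph{cylinder function} is a function on $U$ that is Lipschitz for some $d_k$. Cylinder functions are dense in $C(U)$. We always equip $\R^N$ with the maximum norm.

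Let $\{\phi_j\}$ be countably many bounded $1$-Lipschitz Borel functions on an emm-space $X$ such that $d_X(x,y)=\sup_j|\phi_j(x)-\phi_j(y)|$ for $x,y$ in a set of full measure. Such a family exists by \cite[Lemma~2.10]{SY} and truncation. Choose distinct positive integers $i(j)\ge\sup|\phi_j|$, and let $\Phi:X\to U$ have $\phi_j$ as its $i(j)$-th coordinate, all other coordinates being zero. Then $X\cong U_{\Phi_*\mu_X}$. Isomorphisms preserve the Cheeger energy, the entropy, the Wasserstein distance between absolutely continuous measures, and all the conditions \eqref{e:list} \cite[Theorem~6.12, Proposition~7.1 and its proof]{SY}. Hence it suffices to study the spaces $U_m$.

For $\mu,\nu\in\cP(U)$ and $R,k\in\N$, let
\[
W(\mu,\nu)^2,\qquad \cC_R(\mu,\nu),\qquad \cC_{R,k}(\mu,\nu)
\]
be the minimum of $\int c\diff\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$, for $c=d^2$, $(d\wedge R)^2$ and $(d_k\wedge R)^2$ respectively. The total variation norm is denoted by $\|\cdot\|$.

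\begin{lem}\label{l:cost}
The following hold.
\begin{enumerate}
\item There are $a,b:U\to[0,R^2]$, both $2R$-Lipschitz for $d_k$, such that
\[
a(x)-b(y)\le(d_k(x,y)\wedge R)^2,\qquad \int a\diff\mu-\int b\diff\nu=\cC_{R,k}(\mu,\nu).
\]
\item $\cC_{R,k}$ is weakly continuous, $\cC_{R,k}\uparrow\cC_R$ as $k\to\infty$, and $\cC_R\uparrow W^2$ as $R\to\infty$. In particular, $W$ is weakly lower semicontinuous.
\item $|\cC_R(\mu,\nu)-\cC_R(\mu',\nu')|\le R^2(\|\mu-\mu'\|+\|\nu-\nu'\|)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is Kantorovich duality \cite[Theorem~5.10]{Vi}, with mutually conjugate potentials normalised by $\min b=0$. These potentials range over a compact subset of $C(U)$, so $\cC_{R,k}$ is continuous. If lower semicontinuous costs $c_j\ge0$ increase to $c$, and $\gamma$ is a limit point of optimal couplings $\gamma_j$, then $\int c_i\diff\gamma\le\sup_j\int c_j\diff\gamma_j$ for every $i$. Letting $i\to\infty$ proves (2). Finally, (3) holds for $\cC_{R,k}$ by (1), and we let $k\to\infty$.
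\end{proof}

The point of the next lemma is that $N$ does not depend on the measures.

\begin{lem}\label{l:red}
Let $R,l\in\N$ and $N:=lR^2$. For all $\mu,\nu\in\cP(U)$ there is a continuous $1$-Lipschitz map $F:U\to[0,R]^N$ such that every coupling $\gamma$ of $\mu$ and $\nu$ satisfies
\[
\int|F(x)-F(y)|^2\diff\gamma\ge\cC_R(\mu,\nu)-2/l.
\]
\end{lem}
\begin{proof}
Choose $k$ with $\cC_{R,k}(\mu,\nu)\ge\cC_R(\mu,\nu)-1/l$, and take $a,b$ from Lemma~\ref{l:cost}(1). Define
\[
F_j(x):=R\wedge d_k\bigl(x,\{b\le j/l\}\bigr),\qquad 1\le j\le N.
\]
Given $y$, choose $j$ with $b(y)\le j/l\le b(y)+1/l$. Then $F_j(y)=0$, and for every $x$,
\[
a(x)\le j/l+F_j(x)^2\le b(y)+1/l+|F(x)-F(y)|^2.
\]
Integration against $\gamma$ gives the claim.
\end{proof}

\subsection{Pyramids}
Let $\square$ be the box distance on isomorphism classes of mm-spaces. For a probability measure $\sigma$ on $\R^N$, let $[\sigma]$ be the mm-space it defines on its support. We use the following facts from \cite[Chapters~4--6]{Sh}.
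\begin{enumerate}
\item[(P1)] The box distance is separable. Weak convergence of pyramids is Kuratowski convergence of $\square$-closed sets, and it makes the set of pyramids compact and metrisable.
\item[(P2)] If $\sigma_n\to\sigma$ weakly on $\R^N$, then $\square([\sigma_n],[\sigma])\to0$.
\item[(P3)] Every mm-space $Y$ is a $\square$-limit of spaces $[G_*\mu_Y]$, with $G:Y\to\R^N$ bounded and $1$-Lipschitz and $N$ varying.
\item[(P4)] If $\square(Y_n,[\sigma])\to0$, there are $1$-Lipschitz maps $G_n:Y_n\to\R^N$ with $(G_n)_*\mu_{Y_n}\to\sigma$ weakly.
\end{enumerate}

\begin{lem}\label{l:cyl}
A measurable map $U\to\R^N$ that is $1$-Lipschitz on a set of full $m$-measure is a limit in $m$-measure of continuous $1$-Lipschitz maps. Consequently, if $m_n\to m$ weakly, every element of $\Pi(U_m)$ is the $\square$-limit of a sequence $Y_n\in\Pi(U_{m_n})$.
\end{lem}
\begin{proof}
It is enough to treat one component $f$. By Lusin's theorem, $f$ is continuous and $1$-Lipschitz on a compact set $A$ of measure close to $1$. The $1$-Lipschitz cylinder functions $f_k(x):=\min_{y\in A}(f(y)+d_k(x,y))$ increase with $k$, and $f_k\le f$ on $A$. If $x\in A$ and $y$ is a limit point of the minimisers, then $\lim_kf_k(x)\ge f(y)+d(x,y)\ge f(x)$. This proves the first assertion. By (P2) and (P3), the spaces $[G_*m]$ with $G$ continuous and $1$-Lipschitz are thus dense in $\Pi(U_m)$. For these, $[G_*m_n]\to[G_*m]$.
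\end{proof}

\subsection{Transport limits}
For $m\in\cP(U)$ and $f\in C(U)$, set $m^f:=e^fm/\int e^f\diff m$.

\begin{defn}[Transport limit]
We say that $m_n\to m$ \emph{in transport} if $m_n\to m$ weakly and
\begin{equation}\label{e:TL}
\limsup_{n\to\infty}\cC_R(m_n^f,m_n^g)\le\cC_R(m^f,m^g)\qquad\text{for all }f,g\in C(U),\ R\in\N.
\end{equation}
An emm-space $X$ is a \emph{transport limit} of $\{X_n\}$ if $X_n\cong U_{m_n}$ and $X\cong U_m$ for such a sequence.
\end{defn}

By Lemma~\ref{l:cost}(3), it suffices to check \eqref{e:TL} for $f,g$ in a dense subset of $C(U)$. Transport limits are not unique, and we shall look for one that also represents the limit pyramid.

\begin{prop}\label{p:inv}
The inverse limit $X$ of an inverse system $\{X_n\}$ of mm-spaces is a transport limit of $\{X_n\}$, and $\Pi(X_n)\to\Pi(X)$.
\end{prop}
\begin{proof}
Let $\pi_l:X\to X_l$ be the projections. They preserve the measures, and $d_X(x,y)=\sup_ld_{X_l}(\pi_lx,\pi_ly)$. Choose bounded $1$-Lipschitz functions $\{\phi_{l,j}\}_j$ that determine $d_{X_l}$. Build $\Phi:X\to U$ from all the $\phi_{l,j}\circ\pi_l$, and put $m:=\Phi_*\mu_X$. Let $P_n:U\to U$ replace the coordinates with $l>n$ by zero, and put $m_n:=(P_n)_*m$. Then $X_n\cong U_{m_n}$ and $m_n\to m$ weakly. For a cylinder function $f$ and large $n$ we have $f\circ P_n=f$, so $m_n^f=(P_n)_*m^f$. Since $P_n$ is $1$-Lipschitz, \eqref{e:TL} follows. The last assertion follows from Lemma~\ref{l:cyl} and $\Pi(X_n)\subset\Pi(X)$.
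\end{proof}

\begin{thm}[Compactness]\label{t:cpt}
Every sequence $\{X_n\}$ of emm-spaces has a subsequence $\{X_{n_j}\}$ with a transport limit $X$ such that $\Pi(X_{n_j})\to\Pi(X)$.
\end{thm}
\begin{proof}
We may assume that $X_n=U_{\lambda_n}$ and, by (P1), that $\Pi(X_n)$ converges to a pyramid $\Pi_\infty$. By an \emph{observable} we mean a uniformly bounded sequence $\phi=(\phi_n)_n$ of continuous $1$-Lipschitz functions on $U$.

\smallskip\noindent\emph{Step 1: choice of coordinates.}
By (P1) and (P3), $\Pi_\infty$ has a countable dense subset consisting of spaces $[\sigma]$ with $\sigma$ compactly supported. For each of them, (P4), Lemma~\ref{l:cyl} and truncation give uniformly bounded continuous $1$-Lipschitz maps $G^\sigma_n$ on $U$ with $(G^\sigma_n)_*\lambda_n\to\sigma$. Let $\cO_0$ consist of the components of all the sequences $(G_n^\sigma)_n$ and of the coordinate functions of $U$, viewed as constant sequences.

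Suppose that a countable set $\cO_s$ of observables has been chosen. For $\phi^1,\dots,\phi^r\in\cO_s$, rational polynomials $p,q$ in $r$ variables, and $R,l\in\N$, apply Lemma~\ref{l:red} to the pair
\[
\lambda_n^{p(\phi_n^1,\dots,\phi_n^r)},\qquad \lambda_n^{q(\phi_n^1,\dots,\phi_n^r)}
\]
for each $n$. The resulting maps $F_n$ take values in the same cube, so their components are observables. Add these to $\cO_s$, for all choices of the data, to obtain a countable set $\cO_{s+1}$. Put $\cO:=\bigcup_s\cO_s$.

Choose distinct positive integers $i(\phi)\ge\sup_n\|\phi_n\|_\infty$ for $\phi\in\cO$. Let $\Phi_n:U\to U$ have $\phi_n$ as its $i(\phi)$-th coordinate, all other coordinates being zero. It is isometric, since $\cO$ contains the coordinate functions. Thus $X_n\cong U_{m_n}$ with $m_n:=(\Phi_n)_*\lambda_n$. After passing to a subsequence, $m_n\to m$ weakly. Set $X:=U_m$.

\smallskip\noindent\emph{Step 2: convergence in transport.}
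Let $f,g$ be rational polynomials in finitely many coordinates, and let $R,l\in\N$. The observables occupying these coordinates belong to a single $\cO_s$. Hence the components of the maps $F_n$ chosen for $\lambda_n^{f\circ\Phi_n}$ and $\lambda_n^{g\circ\Phi_n}$ are among the first $k$ coordinates of $\Phi_n$, with $k$ independent of $n$. So $|F_n(x)-F_n(y)|\le R\wedge d_k(\Phi_nx,\Phi_ny)$, and Lemma~\ref{l:red} gives
\[
\cC_R(m_n^f,m_n^g)\le\cC_{R,k}(m_n^f,m_n^g)+2/l.
\]
The right-hand side tends to $\cC_{R,k}(m^f,m^g)+2/l\le\cC_R(m^f,m^g)+2/l$. As $l$ is arbitrary and such polynomials are dense in $C(U)$, we obtain \eqref{e:TL}.

\smallskip\noindent\emph{Step 3: the pyramid.}
Each $\sigma$ of Step~1 is a finite-dimensional marginal of $m$, so $\Pi_\infty\subset\Pi(X)$. The opposite inclusion is Lemma~\ref{l:cyl}.
\end{proof}

\section{Curvature-dimension condition for transport limits}\label{s:CD}
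In this section we construct recovery sequences for the entropy and the Wasserstein distance simultaneously. Put $\Ent_m(\mu):=\int\rho\log\rho\diff m$ if $\mu=\rho m$, and $\Ent_m(\mu):=\infty$ if $\mu\not\ll m$. This functional is jointly weakly lower semicontinuous in $(m,\mu)$. We abbreviate $\Ent_m$ and $\Ent_{m_n}$ to $\Ent$ and $\Ent_n$, and write $D(\Ent):=\{\mu\in\cP(U):\Ent(\mu)<\infty\}$.

\begin{defn}[{\cite[Definition~9.1]{AGSa}}]\label{d:CD}
$U_m$ satisfies $\CD(K,\infty)$ if any $\mu_0,\mu_1\in D(\Ent)$ with $w:=W(\mu_0,\mu_1)<\infty$ are joined by a curve $(\mu_s)_{s\in[0,1]}$ with $W(\mu_r,\mu_s)=|r-s|w$ and
\begin{equation}\label{e:CD}
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\Ent(\mu_1)-\tfrac K2s(1-s)w^2.
\end{equation}
\end{defn}

\begin{thm}\label{t:CD}
Let $m_n\to m$ in transport and $K_n\to K\in\R$. If $U_{m_n}$ satisfies $\CD(K_n,\infty)$ for every $n$, then $U_m$ satisfies $\CD(K,\infty)$.
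\end{thm}

\subsection{Convergence of functions}
We use the customary notions of convergence with respect to varying measures; compare \cite{GMS,GV}. Let $m_n\to m$ weakly. Functions $f_n\in L^1(m_n)$ converge \emph{strongly} to $f\in L^1(m)$ if
\[
\|f_n-g\|_{L^1(m_n)}\to\|f-g\|_{L^1(m)}\qquad\text{for all }g\in C(U).
\]
Equivalently, for every $\ep>0$ some $g\in C(U)$ makes both norms smaller than $\ep$ for large $n$. Absolutely continuous measures converge strongly if their densities do. We write $u_n\rightharpoonup u$ if the $u_n$ are \emph{uniformly bounded} and $u_nm_n\to um$ weakly.

\begin{lem}\label{l:conv}
The following hold.
\begin{enumerate}
\item Strong convergence is preserved by sums and by composition with Lipschitz functions, and it implies $f_nm_n\to fm$ weakly.
\item If $g_j\in C(U)$ and $g_j\to f$ in $L^1(m)$, then $g_{j(n)}\to f$ strongly whenever $j(n)\to\infty$ slowly enough. Every $\mu\in D(\Ent)$ is a strong limit of probability measures $\mu_n$ with $\Ent_n(\mu_n)\to\Ent(\mu)$.
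\item Every uniformly bounded sequence has a subsequence with $u_n\rightharpoonup u$. In that case $\int u_nf_n\diff m_n\to\int uf\diff m$ whenever $f_n\to f$ strongly. Moreover $\|u\|_{L^2(m)}\le\liminf_n\|u_n\|_{L^2(m_n)}$, and $u_n\to u$ strongly if $\|u_n\|_{L^2(m_n)}\to\|u\|_{L^2(m)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) and the convergence of the products follow by approximating with continuous functions. The first part of (2) is a diagonal argument, as $C(U)$ is separable. For the second, approximate $\mu$ in total variation and in entropy by measures $m^{g_j}$, and take $\mu_n:=m_n^{g_{j(n)}}$. The rest of (3) follows from the compactness of $U$ and from expanding $\|u_n-g\|^2_{L^2(m_n)}$ for $g\in C(U)$ close to $u$ in $L^2(m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:CD}}

\begin{lem}[Recovery sequences]\label{l:rec}
Let $m_n\to m$ in transport. Let $\mu_n\to\mu$ and $\nu_n\to\nu$ be strongly convergent sequences of probability measures with $W(\mu,\nu)<\infty$. For large $n$ there are probability measures $\mu_n'\le\mu_n/p_n$ and $\nu_n'\le\nu_n/p_n$, where $p_n\to1$, such that
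\[
\mu_n'\to\mu\ \text{ and }\ \nu_n'\to\nu\ \text{ strongly},\qquad W(\mu_n',\nu_n')\to W(\mu,\nu).
\]
If $\Ent_n(\mu_n)\to\Ent(\mu)<\infty$, then $\Ent_n(\mu_n')\to\Ent(\mu)$, and likewise for $\nu$.
\end{lem}
\begin{proof}
Approximate $\mu,\nu$ in total variation by measures $m^f,m^g$. Then \eqref{e:TL} and Lemma~\ref{l:cost}(3) give $\limsup_n\cC_R(\mu_n,\nu_n)\le\cC_R(\mu,\nu)$ for every $R$. Hence there are $R_n\to\infty$ with $\limsup_n\cC_{R_n}(\mu_n,\nu_n)\le W(\mu,\nu)^2$. If $\gamma_n$ is optimal for $\cC_{R_n}(\mu_n,\nu_n)$, then
\[
p_n:=\gamma_n(d<R_n)\ge1-R_n^{-2}\,\cC_{R_n}(\mu_n,\nu_n)\to1.
\]
Let $\mu_n',\nu_n'$ be the marginals of $p_n^{-1}\gamma_n|_{\{d<R_n\}}$. They differ from $\mu_n,\nu_n$ by $o(1)$ in total variation, and $W(\mu'_n,\nu'_n)^2\le\cC_{R_n}(\mu_n,\nu_n)/p_n$. The superadditivity of $r\log r$ and Jensen's inequality give
\[
\Ent_n(\mu_n)\ge p_n\Ent_n(\mu_n')+p_n\log p_n+(1-p_n)\log(1-p_n).
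\]
These are the required upper bounds. The lower bounds follow from semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CD}]
Let $\mu_0,\mu_1,w$ be as in Definition~\ref{d:CD}. Lemmas~\ref{l:conv}(2) and~\ref{l:rec} give $\mu_{n,i}\to\mu_i$ with convergent entropies and $W(\mu_{n,0},\mu_{n,1})\to w$. Join them by curves $(\mu_{n,s})$ as in Definition~\ref{d:CD}. Fix a free ultrafilter on $\N$, and let $\mu_s$ be the limit of $\mu_{n,s}$ along it in the compact space $\cP(U)$. Lower semicontinuity yields \eqref{e:CD} and $W(\mu_r,\mu_s)\le|r-s|w$. The triangle inequality forces equality in the latter.
\end{proof}

\section{Convergence of Cheeger energies}\label{s:Ch}
In this section we show that, under a curvature assumption, convergence in transport implies the convergence of the heat flows.

\subsection{Cheeger energy and heat flow}
The \emph{Cheeger energy} $\Ch$ of $U_m$ is the $L^2(m)$-relaxation of the integral of the squared $d$-slope of bounded Borel Lipschitz functions. On its domain $W^{1,2}$ we have $\Ch(u)=\int|Du|^2\diff m$, where $|Du|$ is the minimal relaxed gradient. The space is \emph{infinitesimally Hilbertian} if $\Ch$ satisfies the parallelogram law. It satisfies $\RCD(K,\infty)$ if, in addition, $\CD(K,\infty)$ holds.

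With the normalisation of \cite{AGSa}, the \emph{heat flow} $H_t$ is the $L^2$-gradient flow of $\frac12\Ch$. The \emph{resolvent} $J_\lambda u$ is the minimiser of $v\mapsto\Ch(v)+\lambda^{-1}\|v-u\|_2^2$. Neither is linear in general. The corresponding objects for $m_n$ are denoted by $\Ch_n$, $H^n_t$ and $J^n_\lambda$.

A probability measure $\mu=\rho m$ is \emph{regular} if $\rho\in W^{1,2}$ and $\rho,1/\rho\in L^\infty(m)$. We then put $\Fi(\mu):=\int|D\rho|^2/\rho\diff m$. For a $d_k$-Lipschitz function $h$, let $L_rh(x)$ be its $d_k$-Lipschitz constant on $\{d_k(x,\cdot)<r\}$, and put $\lip h:=\lim_{r\downarrow0}L_rh$. This function is bounded, upper semicontinuous, and no smaller than the slope.

We use the following known facts, all valid on emm-spaces.
\begin{enumerate}
\item[(F1)] $|Du|$ is subadditive, homogeneous and local in $u$, and obeys the chain rule. If $u_j\to u$ in $L^2$, $G_j\ge|Du_j|$ and $\limsup_j\|G_j\|_2^2\le\Ch(u)<\infty$, then $G_j\to|Du|$ in $L^2$ \cite[Section~4.1]{AGSa}. For bounded Borel Lipschitz $u$, the function $|Du|$ is at most the ascending slope $\limsup_{d(z,x)\to0}(u(z)-u(x))^+/d(z,x)$ almost everywhere \cite[Remark~2.8 and Theorem~6.2]{AGSa}.
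\item[(F2)] For bounded $u\in W^{1,2}$ there are uniformly bounded cylinder functions $h_j$ with $h_j\to u$ and $\lip h_j\to|Du|$ in $L^2(m)$ \cite[Section~5.2]{Sa}. This also follows from (F1), \cite[Theorem~4.6]{SY}, and \cite[Section~8.3]{AGS13} applied to the marginals of $m$.
\item[(F3)] $H_t$ preserves mass and order, contracts all $L^p$ distances, and commutes with $u\mapsto au+b$ for $a,b\in\R$. It thus extends to $L^1$, and we set $H_t(\rho m):=(H_t\rho)m$. For bounded $u$, and $e$ smooth on a closed interval containing its range,
\[
\frac{\diff}{\diff t}\int e(H_tu)\diff m=-\int e''(H_tu)|DH_tu|^2\diff m\quad\text{for a.e.\ }t.
\]
Also $\|J_\lambda u\|_\infty\le\|u\|_\infty$. See \cite[Section~4.2]{AGSa}.
\item[(F4)] $t\mapsto H_tu$ is locally Lipschitz from $(0,\infty)$ to $L^2$, with values in $W^{1,2}$. Moreover \cite[Theorem~4.0.4]{AGS08},
\[
\Ch(H_tu)\le\Ch(u),\quad\|H_tu-u\|_2^2\le t\,\Ch(u),\quad\|H_tu-(J_{t/k})^ku\|_2^2\le\tfrac tk\Ch(u).
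\]
\item[(F5)] If the density of $\mu$ is bounded and bounded away from zero, then $W(H_s\mu,H_t\mu)\le\int_s^t\Fi(H_r\mu)^{1/2}\diff r$ for $s\le t$ \cite[Lemma~6.1]{AGSa}.
\end{enumerate}

Put $\kappa_K(t):=K/(2(1-e^{-2Kt}))$, with $\kappa_0(t):=1/(4t)$. We keep the sign convention of \cite{SY}. All we need is that $\kappa_K(t)$ is positive and continuous in $K$, and that $4t\kappa_K(t)\to1$ as $t\downarrow0$.

\begin{defn}
Let $K\in\R$.
\begin{enumerate}
\item $U_m$ satisfies $\HWI(K)$ (cf.\ \cite{OV}) if, for all regular $\mu$ and all $\nu\in D(\Ent)$ with $W(\mu,\nu)<\infty$,
\[
\Ent(\mu)-\Ent(\nu)\le\Fi(\mu)^{1/2}W(\mu,\nu)-\tfrac K2W(\mu,\nu)^2.
\]
\item $U_m$ satisfies the \emph{log-Harnack inequality} $\LH(K)$ if, for all $g\in L^\infty(m)$ and $t>0$, there is a set $\Omega$ of full measure with
\[
H_tg(x)\le\log H_te^g(y)+\kappa_K(t)d(x,y)^2\qquad(x,y\in\Omega).
\]
\end{enumerate}
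\end{defn}

The form of $\LH(K)$ for bounded $u\ge0$ in place of $e^g$ follows by taking $e^g=u+\ep$ and letting $\ep\downarrow0$. Under $\CD(K,\infty)$ the descending slope of the entropy equals $\Fi^{1/2}$ \cite[Theorem~9.3]{AGSa}. Differentiating \eqref{e:CD} at $s=0$ therefore shows that $\CD(K,\infty)$ implies $\HWI(K)$.

We can now state the result of this section. Its first part is a version of the $\Gamma$-$\limsup$ inequality of \cite{GSV}.

\begin{thm}\label{t:Mosco}
Let $m_n\to m$ in transport.
\begin{enumerate}
\item Every bounded $u\in W^{1,2}$ is a strong limit of uniformly bounded $u_n$ such that $\limsup_n\Ch_n(u_n)\le\Ch(u)$.
\end{enumerate}
Suppose in addition that $K_n\to K\in\R$, and that either every $U_{m_n}$ satisfies $\HWI(K_n)$ or every $U_{m_n}$ satisfies $\LH(K_n)$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $u_n\rightharpoonup u$, then $\Ch(u)\le\liminf_n\Ch_n(u_n)$.
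\item If $f_n\to f$ strongly, then $H^n_tf_n\to H_tf$ strongly for every $t>0$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{t:Mosco}}
Curvature enters only through the next lemma. Its left-hand sides are linear in $g$, and so they pass to weak limits.

\begin{lem}\label{l:key}
Let $\alpha m,\beta m\in D(\Ent)$ with $\alpha\le B$ for a constant $B\ge1$, and assume that $w:=W(\alpha m,\beta m)<\infty$. Let $g\in W^{1,2}$ with $0\le g\le M$.
\begin{enumerate}
\item Under $\HWI(K)$,
\[
\int g(\alpha-\beta)\diff m\le w\sqrt{Be^M\Ch(g)}+\tfrac{|K|}2w^2+\min\bigl\{\Ent_{\alpha m}(\beta m),\|\alpha-\beta\|_2^2\bigr\}.
\]
\item Under $\LH(K)$, if also $\beta\le B$, then for every $s>0$,
\[
\int g(\alpha-\beta)\diff m\le sBe^{2M}\Ch(g)+\kappa_K(s)w^2+\sqrt{s\,\Ch(g)}\,\|\alpha-\beta\|_2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $p:=Be^g\ge\alpha$, $q:=p-\alpha+\beta$ and $Z:=\int p\diff m=\int q\diff m$. The measure $\mu:=pm/Z$ is regular with $\Fi(\mu)\le Be^M\Ch(g)/Z$, and $\nu:=qm/Z\in D(\Ent)$. Leaving the common mass $(p-\alpha)m/Z$ in place shows that $W(\mu,\nu)^2\le w^2/Z$. Thus $\HWI(K)$ gives
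\[
\int g(\alpha-\beta)\diff m-\int q\log\frac qp\diff m=Z\bigl(\Ent(\mu)-\Ent(\nu)\bigr)\le w\sqrt{Be^M\Ch(g)}+\tfrac{|K|}2w^2.
\]
By the log-sum inequality, $q\log(q/p)\le\beta\log(\beta/\alpha)$. Since $\log r\le r-1$ and $p\ge1$, we also have $\int q\log(q/p)\diff m\le\int(q-p)^2/p\diff m\le\|\alpha-\beta\|_2^2$.

(2) The function $h:=\log H_se^g-H_sg$ is nonnegative, by $\LH(K)$ with $x=y$. As $H_re^g\ge1$, (F3) and (F4) give
\[
\int h\diff m=\int_0^s\!\!\int\frac{|DH_re^g|^2}{(H_re^g)^2}\diff m\diff r\le s\,\Ch(e^g)\le se^{2M}\Ch(g).
\]
Integrating $\LH(K)$ against an optimal coupling of $\alpha m$ and $\beta m$, we get
\[
\int(H_sg)(\alpha-\beta)\diff m\le\int h\beta\diff m+\kappa_K(s)w^2.
\]
It remains to use $\beta\le B$ and $\|H_sg-g\|_2^2\le s\,\Ch(g)$.
\end{proof}

The following lemma is an instance of Kuwada's duality argument \cite{GKO}.

\begin{lem}\label{l:Kuw}
Let $\xi\in L^\infty(m)$ and $S\ge0$ satisfy $|\int\xi g\diff m|\le S\sqrt{\Ch(g)}$ for all $g\in W^{1,2}$. If $t>0$ and $c:=1-t\|\xi\|_\infty>0$, then $W(m,(1-t\xi)m)^2\le t^2S^2/c$.
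\end{lem}
\begin{proof}
Taking $g=1$ shows that $\int\xi\diff m=0$. Let $b$ be $d_k$-Lipschitz, and put $Q_0b:=b$ and $Q_sb(x):=\min_y(b(y)+d_k(x,y)^2/(2s))$. This function is Lipschitz in $(s,x)$, and $\partial_sQ_sb+\frac12|DQ_sb|^2\le0$ almost everywhere \cite[Section~3]{AGSa}. Hence, for a.e.\ $s\in(0,1)$,
\[
\frac{\diff}{\diff s}\int Q_sb\,(1-st\xi)\diff m\le-\frac c2\Ch(Q_sb)+tS\sqrt{\Ch(Q_sb)}\le\frac{t^2S^2}{2c}.
\]
Integrating in $s$ and using Kantorovich duality for the cost $d_k^2/2$, we find $\cC_{R,k}(m,(1-t\xi)m)\le t^2S^2/c$ for all $R$ and $k$. Now apply Lemma~\ref{l:cost}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Mosco}]
(1) Take $h_j$ from (F2). Since $\lip h_j$ is bounded and upper semicontinuous, $\limsup_n\Ch_n(h_j)\le\int(\lip h_j)^2\diff m$. Put $u_n:=h_{j(n)}$ with $j(n)\to\infty$ slowly.

\smallskip
(2) We may assume that $0\le u_n\le M$ and $\Ch_n(u_n)\to E<\infty$. Fix $\lambda>0$ and put
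\[
v:=J_\lambda u,\qquad\xi:=(u-v)/\lambda,\qquad S:=\sqrt{\Ch(v)}.
\]
It suffices to prove $S^2\le E$, because $J_\lambda u\to u$ in $L^2$ as $\lambda\downarrow0$. The bounded function $\xi$ is a subgradient of $\frac12\Ch$ at $v$, and $\sqrt\Ch$ is a seminorm. So $\xi$ satisfies the hypothesis of Lemma~\ref{l:Kuw}, and $\int\xi v\diff m=S^2$. In particular,
\[
\int u\xi\diff m=S^2+\lambda\|\xi\|_2^2\ge S^2.
\]
Choose $\xi_n\to\xi$ strongly with $\int\xi_n\diff m_n=0$ and $|\xi_n|\le2\|\xi\|_\infty$. Let $L:=1+2\|\xi\|_\infty$, $0<t<1/L$ and $B:=1+tL$. Lemma~\ref{l:rec}, applied to $m_n$ and $(1-t\xi_n)m_n$, gives probability densities $\alpha_n,\beta_n\le B$ for large $n$ such that $\alpha_n-\beta_n\to t\xi$ strongly and
\[
W(\alpha_nm_n,\beta_nm_n)\to w_t:=W(m,(1-t\xi)m)\le tS/\sqrt{1-tL}.
\]
Fix $a>0$. We apply Lemma~\ref{l:key} on $U_{m_n}$ with $g=au_n$, let $n\to\infty$ using Lemma~\ref{l:conv}, and divide by $at$. In the $\HWI$ case the result is
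\[
S^2\le\frac{w_t}t\sqrt{Be^{aM}E}+\frac{|K|w_t^2}{2at}+\frac ta\|\xi\|_2^2.
\]
Letting $t\downarrow0$ and then $a\downarrow0$ gives $S^2\le S\sqrt E$. In the $\LH$ case we choose $s=t/(2a)$ and obtain
\[
S^2\le\frac B2e^{2aM}E+2s\kappa_K(s)\frac{w_t^2}{t^2}+\sqrt{sE}\,\|\xi\|_2.
\]
The same limits give $S^2\le\frac12E+\frac12S^2$. In both cases $S^2\le E$.

\smallskip
(3) Suppose first that the $f_n$ are uniformly bounded, and put $v_n:=J_\lambda^nf_n$. Comparing $v_n$ with the sequence given by (1) for $J_\lambda f$, we find
\[
\limsup_n\Bigl(\Ch_n(v_n)+\lambda^{-1}\|v_n-f_n\|_{L^2(m_n)}^2\Bigr)\le\Ch(J_\lambda f)+\lambda^{-1}\|J_\lambda f-f\|_2^2.
\]
Along any subsequence with $v_n\rightharpoonup v$, both summands are lower semicontinuous, by (2) and Lemma~\ref{l:conv}(3). Uniqueness of the minimiser gives $v=J_\lambda f$, and both summands converge. Hence $J^n_\lambda f_n\to J_\lambda f$ strongly.

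By iteration, $(J^n_{t/k})^kh\to(J_{t/k})^kh$ strongly for every cylinder function $h$. Since $\sup_n\Ch_n(h)<\infty$, the last estimate in (F4) is uniform in $n$, and $H^n_th\to H_th$ strongly. The general case follows from the $L^1$-contraction property.
\end{proof}

\section{Functional inequalities}\label{s:FI}
In this section we complete the proof of Theorem~\ref{t:main}.

\begin{defn}[{cf.\ \cite[Section~5]{SY}}]
The remaining conditions in \eqref{e:list} are the following.
\begin{enumerate}
\item $\PI(C_P)$: $\|u-\int u\diff m\|_1\le C_P\Ch(u)^{1/2}$ for all bounded Borel Lipschitz $u$.
\item $\LS(C_{LS},D_{LS})$: $\int u^2\log u^2\diff m\le C_{LS}\Ch(u)+D_{LS}\|u\|_2^2$ for all $u\in W^{1,2}$.
\item $\TL(C_T)$: $W(m,\nu)^2\le C_T\Ent(\nu)$ for all $\nu\in D(\Ent)$.
\item $\DFH(K)$: for all $p>1$, $t>0$ and $0\le u\in L^\infty(m)$, there is a set $\Omega$ of full measure such that, for $x,y\in\Omega$ at finite distance,
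\[
(H_tu)^p(x)\le H_t(u^p)(y)\exp\Bigl(\frac p{p-1}\kappa_K(t)d(x,y)^2\Bigr).
\]
\item $\EVI(K,\infty)$: for all $\mu,\nu\in D(\Ent)$ with $W(\mu,\nu)<\infty$ and all $t>0$, the upper right derivative satisfies
\begin{equation}\label{e:EVI}
\frac12\frac{\diff^+}{\diff t}W(H_t\mu,\nu)^2+\frac K2W(H_t\mu,\nu)^2\le\Ent(\nu)-\Ent(H_t\mu).
\end{equation}
\end{enumerate}
\end{defn}

\begin{thm}\label{t:FI}
Let $m_n\to m$ in transport. If every $U_{m_n}$ satisfies a given condition from \eqref{e:list}, with convergent constants, then $U_m$ satisfies it with the limit constants.
\end{thm}

\subsection{Preliminary lemmas}
Put $I_K(t):=\int_0^te^{Ks}\diff s$.

\begin{lem}\label{l:EVI}
The following hold on every $U_m$.
\begin{enumerate}
\item For $\mu\in D(\Ent)$, the function $t\mapsto\Ent(H_t\mu)$ is nonincreasing and right-continuous, and $W(H_s\mu,H_t\mu)^2\le|t-s|\Ent(\mu)$.
\item $\EVI(K,\infty)$ holds if and only if
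\begin{equation}\label{e:int}
\tfrac12e^{Kt}W(H_t\mu,\nu)^2-\tfrac12W(\mu,\nu)^2\le I_K(t)\bigl(\Ent(\nu)-\Ent(H_t\mu)\bigr)
\end{equation}
for all $t>0$ and all $\mu,\nu\in D(\Ent)$ at finite distance. It suffices to check \eqref{e:int} when the density of $\mu$ is bounded and bounded away from zero.
\item $\EVI(K,\infty)$ implies $\HWI(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu=\rho m$ and $\nu$ be as in (2), with optimal coupling $\gamma$. Let $\mu_j,\nu_j$ be the marginals of
\[
(1-1/j)\,\gamma|_{\{\rho\le j\}\times U}+\ep_j(\mathrm{id},\mathrm{id})_*m,
\]
where $\ep_j\to0$ is chosen to make the total mass $1$. The density of $\mu_j$ lies between $1/j$ and $j+1$, and $W(\mu_j,\nu_j)\le W(\mu,\nu)$. Moreover $\mu_j\to\mu$, $\nu_j\to\nu$ and $H_t\mu_j\to H_t\mu$ in total variation. Since $\mu_j\le\mu+m$ and $\nu_j\le\nu+m$, the entropies of $\mu_j$ and $\nu_j$ converge by dominated convergence.

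(1) The inequalities $\Ent(H_t\mu_j)\le\Ent(\mu_j)$ and $W(H_s\mu_j,H_t\mu_j)^2\le|t-s|\Ent(\mu_j)$ follow from (F3) and (F5), and they pass to the limit. The semigroup property then gives monotonicity, and lower semicontinuity gives right-continuity.

(2) Inequality \eqref{e:int} passes from $(\mu_j,\nu_j)$ to $(\mu,\nu)$ in the same way. By (1), multiplying \eqref{e:EVI} by $e^{Kt}$ and integrating gives \eqref{e:int}. Conversely, apply \eqref{e:int} to $H_s\mu$, divide by $t$, and let $t\downarrow0$.

(3) Let $\mu=\rho m$ be regular, $w:=W(\mu,\nu)$ and $\delta_t:=W(\mu,H_t\mu)$. By (F1) and (F4), $|DH_t\rho|\to|D\rho|$ in $L^2$ as $t\downarrow0$. Hence $\Fi(H_t\mu)\to\Fi(\mu)$, and (F5) gives $\limsup_{t\downarrow0}\delta_t/t\le\Fi(\mu)^{1/2}$. Insert $W(H_t\mu,\nu)^2\ge w^2-2w\delta_t$ into \eqref{e:int}, divide by $t$, and let $t\downarrow0$.
\end{proof}

For the Harnack inequalities we use a theorem of Kellerer \cite{Ke}, in the form of \cite[Proposition~2.1]{BGMS}: a Borel subset of $U\times U$ that is null for every coupling of $m$ with itself is disjoint from $\Omega\times\Omega$ for some $\Omega$ of full measure.

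\begin{lem}\label{l:two}
Let $m_n\to m$ in transport and $c_n\to c>0$. Let $a_n\to a$ and $b_n\to b$ be uniformly bounded, strongly convergent sequences. If $a_n(x)-b_n(y)\le c_nd(x,y)^2$ for $x,y$ in a set of full $m_n$-measure, then $a(x)-b(y)\le c\,d(x,y)^2$ for $x,y$ in a set of full $m$-measure.
\end{lem}
\begin{proof}
Take bounded Borel representatives of $a$ and $b$. If the conclusion fails, some coupling of $m$ with itself charges the set $\{a(x)-b(y)>c\,d(x,y)^2\}$. Its normalised restriction to that set has marginals $\mu,\nu$ with bounded densities, and $\int a\diff\mu-\int b\diff\nu>c\,W(\mu,\nu)^2$. On the other hand, the recovery sequences of Lemma~\ref{l:rec} satisfy $\int a_n\diff\mu_n'-\int b_n\diff\nu_n'\le c_nW(\mu_n',\nu_n')^2$. Letting $n\to\infty$ gives a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:FI}}
The case of $\CD$ is Theorem~\ref{t:CD}.

\smallskip\noindent\emph{The condition $\RCD$.}
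Since $\CD$ implies $\HWI$, parts (1) and (2) of Theorem~\ref{t:Mosco} give
\[
\Ch(u+v)+\Ch(u-v)\le2\Ch(u)+2\Ch(v)
\]
for bounded $u,v\in W^{1,2}$. Truncation and lower semicontinuity extend this to all of $W^{1,2}$. Applying it to $u+v$ and $u-v$ gives the reverse inequality.

\smallskip\noindent\emph{The condition $\EVI$.}
By Lemma~\ref{l:EVI}(3), Theorem~\ref{t:Mosco}(3) applies. Given $\mu,\nu\in D(\Ent)$ at finite distance, take recovery sequences $\mu_n',\nu_n'$ with convergent entropies. Then $H^n_t\mu_n'\to H_t\mu$, and \eqref{e:int} passes to the limit by the lower semicontinuity of $W$ and of the entropy.

\smallskip\noindent\emph{The condition $\LH$.}
Given $g\in L^\infty(m)$, choose uniformly bounded $g_n\to g$ strongly. By Theorem~\ref{t:Mosco}(3), Lemma~\ref{l:two} applies to $a_n=H^n_tg_n$ and $b_n=\log H^n_te^{g_n}$.

\smallskip\noindent\emph{The condition $\DFH$.}
As in the linear case \cite{Wa}, $\DFH(K_n)$ implies $\LH(K_n)$. Indeed, for bounded $g$, (F3) gives $H_te^{g/p}=1+p^{-1}H_tg+O(p^{-2})$ in $L^\infty$, so one can take $u=e^{g/p}$ and let $p\to\infty$. Thus Theorem~\ref{t:Mosco}(3) applies. With $g_n\to g$ as above, use Lemma~\ref{l:two} for $a_n=p\log H^n_te^{g_n}$ and $b_n=\log H^n_te^{pg_n}$. This proves $\DFH(K)$ for $u=e^g$. For general $u$, take $e^g=u+1/j$ and let $j\to\infty$.

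\smallskip\noindent\emph{The conditions $\PI$, $\LS$ and $\TL$.}
For bounded $u\in W^{1,2}$, pass to the limit along the cylinder functions $u_n$ constructed for Theorem~\ref{t:Mosco}(1). This proves $\PI$, and $\LS$ follows by truncation and Fatou's lemma. For $\TL$, use the sequence of Lemma~\ref{l:conv}(2) and the lower semicontinuity of $W$. \qed

\section{The evolution variational inequality on $\RCD$ spaces}\label{s:EVI}
In this section we prove Theorem~\ref{t:main2}, in the following form.

\begin{thm}\label{t:EVI}
For $m\in\cP(U)$ and $K\in\R$, the following are equivalent.
\begin{enumerate}
\item $U_m$ satisfies $\RCD(K,\infty)$.
\item $U_m$ satisfies $\EVI(K,\infty)$, and any two elements of $D(\Ent)$ at finite distance are joined by a $W$-geodesic in $D(\Ent)$.
\end{enumerate}
\end{thm}

As in \cite{AGSb,AGMR,Gi}, we compare the derivative of the distance along the heat flow with that of the entropy along a geodesic. Two ingredients of that scheme are replaced. Kantorovich potentials are obtained by truncating the cost and modifying the target measure. Geodesics with bounded densities (cf.\ \cite{Ra}) are avoided by means of Lemma~\ref{l:key}(1).

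\subsection{First variation along geodesics}
In this subsection $U_m$ satisfies $\RCD(K,\infty)$, and $\cE$ is the symmetric bilinear form with $\cE(u,u)=\Ch(u)$. We consider a regular measure $\mu=\rho m$ and $\nu\in D(\Ent)$ with $W(\mu,\nu)<\infty$.

\begin{lem}\label{l:var}
Let $(\mu_s)$ join $\mu$ to $\nu$ as in Definition~\ref{d:CD}. Put $w:=W(\mu,\nu)$ and $\ell_s(g):=s^{-1}\int g\diff(\mu_s-\mu)$. Then
\begin{gather}
\limsup_{s\downarrow0}\ell_s(\log\rho)\le\Ent(\nu)-\Ent(\mu)-\tfrac K2w^2,\label{e:var1}\\
\limsup_{s\downarrow0}|\ell_s(g)|\le w\Bigl(\int|Dg|^2\diff\mu\Bigr)^{1/2}\quad\text{for all bounded }g\in W^{1,2}.\label{e:var2}
\end{gather}
\end{lem}
\begin{proof}
Put $\Delta_s:=s^{-1}\Ent_\mu(\mu_s)\in[0,\infty)$. By \eqref{e:CD},
\begin{equation}\label{e:A}
\ell_s(\log\rho)+\Delta_s=\frac{\Ent(\mu_s)-\Ent(\mu)}s\le\Ent(\nu)-\Ent(\mu)-\tfrac K2(1-s)w^2,
\end{equation}
which gives \eqref{e:var1}. For $\theta>0$, apply Lemma~\ref{l:key}(1) to the measures $\mu,\mu_s$ and the functions $(\|g\|_\infty\pm g)/\theta$. This yields
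\begin{equation}\label{e:B}
|\ell_s(g)|\le w\,e^{\|g\|_\infty/\theta}\sqrt{\|\rho\|_\infty\Ch(g)}+\tfrac{\theta|K|}2sw^2+\theta\Delta_s.
\end{equation}
Taking $g=\log\rho$ and $\theta=1/2$, and comparing with \eqref{e:A}, we see that $C:=\sup_s\Delta_s<\infty$.

A cylinder function $h$ satisfies, for every $r>0$,
\[
|h(y)-h(x)|\le L_rh(x)\,d(x,y)+2r^{-2}\|h\|_\infty d(x,y)^2
\]
at all pairs of points at finite distance. Integrate against an optimal coupling of $\mu$ and $\mu_s$, divide by $s$, and let $s\downarrow0$ and then $r\downarrow0$. We get $\limsup_{s\downarrow0}|\ell_s(h)|\le w\|\lip h\|_{L^2(\mu)}$.

Now let $h_j\to g$ be as in (F2). By the parallelogram law and lower semicontinuity,
\[
\Ch(g-h_j)=2\Ch(g)+2\Ch(h_j)-\Ch(g+h_j)\to0.
\]
Applying \eqref{e:B} to the uniformly bounded functions $g-h_j$, we obtain
\[
\limsup_{s\downarrow0}|\ell_s(g)|\le w\|\lip h_j\|_{L^2(\mu)}+C_\theta\sqrt{\Ch(g-h_j)}+\theta C,
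\]
with $C_\theta$ independent of $j$. Let $j\to\infty$ and then $\theta\downarrow0$.
\end{proof}

\begin{prop}\label{p:pot}
For every $R\in\N$ there are a bounded Borel Lipschitz function $\varphi$ and a probability measure $\nu^R\le\mu+\nu$ such that
\begin{enumerate}
\item $\frac12\cC_R(\sigma,\nu)\ge\frac12\cC_R(\mu,\nu)+\int\varphi\diff(\sigma-\mu)$ for all $\sigma\in\cP(U)$;
\item $\|\nu^R-\nu\|\le2W(\mu,\nu)^2/R^2$ and $W(\mu,\nu^R)\le W(\mu,\nu)$;
\item $-\cE(\varphi,\rho)\le\Ent(\nu^R)-\Ent(\mu)-\frac K2W(\mu,\nu^R)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the potential.}
Let $(a_k,b_k)$ be the pair of Lemma~\ref{l:cost}(1) for $\cC_{R,k}(\mu,\nu)$. By Mazur's lemma, there are convex combinations $(\tilde a_j,\tilde b_j)$ of the pairs with $k\ge j$ that converge $m$-a.e. Define $a:=\liminf_j\tilde a_j$ and $b:=\liminf_j\tilde b_j$ at every point. These functions are bounded, Borel and $2R$-Lipschitz, and
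\begin{equation}\label{e:dual}
a(x)-b(y)\le(d(x,y)\wedge R)^2\qquad\text{for all }x,y\in U.
\end{equation}
Since $\mu,\nu\ll m$, we have $\int a\diff\mu-\int b\diff\nu=\cC_R(\mu,\nu)$. Thus (1) holds with $\varphi:=a/2$.

\smallskip\noindent\emph{Step 2: the modified target.}
Let $\gamma$ be optimal for $\cC_R(\mu,\nu)$, so that equality holds $\gamma$-a.e.\ in \eqref{e:dual}. Let $\gamma'$ be the image of $\gamma$ under the map that fixes $(x,y)$ if $d(x,y)<R$ and sends it to $(x,x)$ otherwise. The first marginal of $\gamma'$ is $\mu$; let $\nu^R$ be the second. Then $\nu^R\le\mu+\nu$, so $\nu^R\in D(\Ent)$. Both $R^2\gamma(d\ge R)$ and $w^2:=\int d^2\diff\gamma'$ are at most $\cC_R(\mu,\nu)$, which proves (2).

For $\gamma'$-a.e.\ $(x,y)$ we have
\begin{equation}\label{e:sup}
\varphi(z)-\varphi(x)\le\tfrac12d(z,y)^2-\tfrac12d(x,y)^2\qquad\text{for all }z\in U.
\end{equation}
For the pairs that were fixed, this follows from \eqref{e:dual} and its equality case. For the others, the equality case shows that $x$ is a maximum point of $\varphi$, and \eqref{e:sup} holds with $y=x$.

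By \eqref{e:sup}, the ascending slope of $\varphi$ at $x$ is at most $d(x,y)$. So (F1) gives
\begin{equation}\label{e:slope}
\int|D\varphi|^2\diff\mu\le w^2.
\end{equation}
Next, for $\sigma\in\cP(U)$, glue $\gamma'$ to an optimal coupling of $\sigma$ and $\nu^R$, and integrate \eqref{e:sup}:
\[
\int\varphi\diff(\sigma-\mu)\le\tfrac12W(\sigma,\nu^R)^2-\tfrac12w^2.
\]
The choice $\sigma=\mu$ shows that $w=W(\mu,\nu^R)$. Let $(\mu_s)$ and $\ell_s$ be as in Lemma~\ref{l:var} for the pair $\mu,\nu^R$. The choice $\sigma=\mu_s$ gives
\begin{equation}\label{e:lphi}
\ell_s(\varphi)\le-(1-s/2)w^2.
\end{equation}

\smallskip\noindent\emph{Step 3: proof of (3).}
Let $A$ be the right-hand side of (3), and put $g_\ep:=\varphi+\ep\log\rho$ for $\ep>0$. By \eqref{e:var2}, \eqref{e:lphi} and \eqref{e:var1},
\[
-\frac12w^2-\frac12\int|Dg_\ep|^2\diff\mu\le\liminf_{s\downarrow0}\ell_s(g_\ep)\le-w^2+\ep A.
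\]
Together with \eqref{e:slope}, this gives $-\int\Lambda(\log\rho)\,\rho\diff m\le A$, where
\[
\Lambda(g):=\lim_{\ep\downarrow0}\frac{|D(\varphi+\ep g)|^2-|D\varphi|^2}{2\ep}\qquad(g\in W^{1,2}).
\]
This limit exists in $L^1(m)$ by convexity. It satisfies $\int\Lambda(g)\diff m=\cE(\varphi,g)$ and $|\Lambda(g)-\Lambda(g')|\le|D\varphi||D(g-g')|$. By locality, $\Lambda(\vartheta\circ\rho)=\vartheta'(\rho)\Lambda(\rho)$ for increasing piecewise affine $\vartheta$. Approximating the logarithm by such functions in the Lipschitz norm, on a compact subinterval of $(0,\infty)$ containing the range of $\rho$, we get $\rho\,\Lambda(\log\rho)=\Lambda(\rho)$. Hence $-\cE(\varphi,\rho)\le A$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:EVI}}
\emph{(1) implies (2).}
We verify \eqref{e:int} at a time $T>0$, for $\mu$ with density bounded and bounded away from zero. The measures $\mu_t:=H_t\mu=\rho_tm$ are regular for $t>0$. Put
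\[
f(t):=\tfrac12W(\mu_t,\nu)^2,\qquad f_R(t):=\tfrac12\cC_R(\mu_t,\nu).
\]
The function $f$ is bounded on $[0,T]$ by Lemma~\ref{l:EVI}(1), and $f_R\uparrow f$. By Lemma~\ref{l:cost}(3) and (F4), $f_R$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$.

For a.e.\ $t$, all the $f_R$ are differentiable at $t$, and $\frac{\diff}{\diff t}\int g\rho_t\diff m=-\cE(g,\rho_t)$ for all $g\in W^{1,2}$. Fix such a $t$, and let $\varphi$ and $\nu_t^R$ be given by Proposition~\ref{p:pot} for the pair $\mu_t,\nu$. By part (1) of that proposition, $r\mapsto f_R(r)-\int\varphi\rho_r\diff m$ has a minimum at $r=t$. Therefore
\[
f_R'(t)=-\cE(\varphi,\rho_t)\le\Ent(\nu_t^R)-\Ent(\mu_t)-\tfrac K2W(\mu_t,\nu_t^R)^2.
\]
Since $\nu_t^R\le\|\rho_0\|_\infty m+\nu$ and $W(\mu_t,\nu_t^R)^2\le2f(t)$, the right-hand side is bounded above uniformly in $R$ and $t\le T$. As $R\to\infty$, part (2) of the proposition gives $\nu_t^R\to\nu$ in total variation. Thus $\Ent(\nu_t^R)\to\Ent(\nu)$ by dominated convergence, and $W(\mu_t,\nu_t^R)^2\to2f(t)$ by lower semicontinuity. It follows that
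\[
\limsup_{R\to\infty}\bigl(f_R'(t)+Kf_R(t)\bigr)\le\Ent(\nu)-\Ent(\mu_t)\le\Ent(\nu)-\Ent(\mu_T).
\]
Fatou's lemma now yields
\[
e^{KT}f(T)-f(0)=\lim_{R\to\infty}\int_0^Te^{Kt}(f_R'+Kf_R)\diff t\le I_K(T)\bigl(\Ent(\nu)-\Ent(\mu_T)\bigr),
\]
which is \eqref{e:int}. The existence of geodesics is part of $\CD(K,\infty)$.

\smallskip\noindent\emph{(2) implies (1).}
Here the argument of \cite[Theorem~5.1]{AGSb} applies, and we recall it. The elements of $D(\Ent)$ at finite distance from a given one form a metric space, which $H_t$ preserves by Lemma~\ref{l:EVI}(1). In a metric space, a functional with an $\EVI$ flow of parameter $K$ is $K$-convex along every geodesic \cite[Theorem~3.2]{DS}. This gives $\CD(K,\infty)$.

Let $\mu^0,\mu^1$ have bounded densities, and put $\mu^i_t:=H_t\mu^i$ and $\bar\mu_t:=\frac12(\mu_t^0+\mu_t^1)$. Fix $t>0$ and $\nu\in D(\Ent)$ at finite distance from $\bar\mu_t$. Write an optimal coupling as $\bar\mu_t(\diff x)P(x,\diff y)$, and put $\nu^i:=\mu_t^iP\le2\nu$. Then $W(\bar\mu_r,\nu)^2\le\frac12\sum_iW(\mu_r^i,\nu^i)^2$ for all $r$, with equality at $r=t$. Markov kernels decrease relative entropy, so
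\[
\sum_i\bigl(\Ent(\nu^i)-\Ent(\nu)\bigr)=\sum_i\Ent_\nu(\nu^i)\le\sum_i\Ent_{\bar\mu_t}(\mu^i_t)=\sum_i\bigl(\Ent(\mu_t^i)-\Ent(\bar\mu_t)\bigr).
\]
Averaging \eqref{e:EVI} over $i$, we see that the $W$-continuous curve $\bar\mu_t$ also solves \eqref{e:EVI}. Solutions are determined by their initial point \cite[Theorem~3.5]{MS}, so $\bar\mu_t=H_t\bar\mu_0$. By (F3), $H_t$ is linear. Hence $\Ch(u)=\lim_{t\downarrow0}(\|u\|_2^2-\|H_tu\|_2^2)/(2t)$ satisfies the parallelogram law. \qed

\section{Examples}\label{s:Ex}

\subsection{Limits of unbounded dimension}
A pyramid is \emph{concentrated} if it belongs to the completion of the set of mm-spaces for the observable distance. Such a pyramid is represented by exactly one emm-space up to isomorphism \cite[Section~1.3]{GSV}.

\begin{cor}\label{c:app}
Fix a condition in \eqref{e:list}, together with its constants.
\begin{enumerate}
\item The pyramids of the emm-spaces satisfying it form a compact set.
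\item If emm-spaces $X_n$ satisfy it, $\Pi(X_n)\to\Pi(X)$, and $\Pi(X)$ is concentrated, then $X$ satisfies it.
\end{enumerate}
Moreover, let $M_n$ be closed connected Riemannian manifolds with $\mathrm{Ric}\ge K$ and normalised volume. Then every weak limit point of $\{\Pi(M_n)\}$ is the pyramid of an emm-space satisfying $\RCD(K,\infty)$ and $\EVI(K,\infty)$.
\end{cor}
\begin{proof}
Assertion (1) follows from Theorem~\ref{t:main} and (P1). In (2), the space given by Theorem~\ref{t:main} is isomorphic to $X$. The last assertion follows from (1) and Theorem~\ref{t:main2}, since each $M_n$ satisfies $\RCD(K,\infty)$.
\end{proof}

\subsection{Sharpness}
Let $\gamma$ be the standard Gaussian measure on $\R$, and let $\Gamma$ be $\R^\N$ with the $\ell^2$ extended distance and the measure $\gamma^{\otimes\infty}$. This space satisfies $\RCD(1,\infty)$ \cite[Corollary~8.1]{SY}. The next example shows that Corollary~\ref{c:app}(2) fails without the concentration hypothesis.

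\begin{prop}\label{p:ex}
There is an emm-space $Y$ with $\Pi(Y)=\Pi(\Gamma)$ that satisfies $\CD(K,\infty)$ for no $K\in\R$.
\end{prop}
\begin{proof}
Obtain $Y$ from $\Gamma$ by replacing the first factor of the measure with the image $\sigma$ of $\gamma$ under $x\mapsto\max\{x,0\}$. Then $Y\prec\Gamma$, and deleting the first coordinate shows that $\Gamma\prec Y$. Hence the pyramids agree.

The measures $\mu_0:=\delta_0\otimes\gamma^{\otimes\infty}$ and $\mu_1:=\mathrm{Leb}|_{[1,2]}\otimes\gamma^{\otimes\infty}$ have finite entropy on $Y$, and their distance equals that of their first marginals. The first marginals of any geodesic $(\mu_s)$ between them therefore form a geodesic, which is uniform on $[s,2s]$ at time $s>0$. So the entropy of $\mu_s$ is at least $-\log\sigma([s,2s])\ge\log(1/s)$. This contradicts \eqref{e:CD} as $s\downarrow0$.
\end{proof}

\begin{rem}\label{r:arc}
The geodesic assumption in Theorem~\ref{t:EVI}(2) is needed even for mm-spaces. Equip $[0,1]$ with Lebesgue measure and the chordal distance $2\sin(|x-y|/2)$. This is not a length space, so it satisfies no $\CD(K,\infty)$ condition \cite{St}. Its heat flow is the usual Neumann flow. Half the squared distance is $1-\cos(x-y)$, a convex function of $x-y$. For smooth positive densities, the increasing map $T$ from $\mu_t=H_t\mu$ to $\nu$ is thus optimal. With $q:=\cos(x-T(x))\in[\frac12,1]$, integration by parts gives
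\[
\frac12\frac{\diff}{\diff t}W(\mu_t,\nu)^2+\Ent(\mu_t)-\Ent(\nu)=\int\bigl(q(1-T')+\log T'\bigr)\diff\mu_t.
\]
The integrand is at most $q-1-\log q\le1-q$, and $\int(1-q)\diff\mu_t=\frac12W(\mu_t,\nu)^2$. By approximation in \eqref{e:int}, the space satisfies $\EVI(-1,\infty)$.
\end{rem}

\end{document}
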